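\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Rotating Navier--Stokes--Fourier system]
{Global smooth solutions to the $3$D rotating Navier--Stokes--Fourier system for large data at arbitrary Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

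\begin{abstract}
The known global existence theorems for large rotating compressible flows require both fast rotation and a small Mach number. We remove the second requirement, for the full Navier--Stokes--Fourier system of an ideal gas with arbitrary constant coefficients, in two situations. If the rotation axis is fixed, fast rotation gives global smooth solutions for all planar data, and for all three-dimensional data that depend weakly on the vertical variable, as in thin layers. If the axis wobbles at the inertial frequency by any small angle, it gives global smooth solutions for \emph{all} smooth three-dimensional data with positive density and temperature, in $\R^3$, $\R^2\times\T$ and $\T^3$. The density converges, uniformly in time, to the solution of a fourth-order logarithmic diffusion equation. The proof uses no dispersion. It rests on a higher-order entropy estimate which is uniform in time and in the Coriolis force.
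\end{abstract}
\maketitle

\section{Introduction}

We study the initial value problem for a viscous, heat-conducting ideal gas under the Coriolis force. The gas fills one of the domains $\D=\R^3$, $\R^2\times\T$ or $\T^3$, where $\T=\R/\mathbb{Z}$, and obeys
\begin{equation}\label{NSF}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\rho\big(\partial_tu+u\cdot\nabla u+\Omega\, b(\Omega t)\times u\big)+\dfrac{1}{\varepsilon^2}\nabla(\rho\theta)=\cL u,\\
c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+\rho\theta\div u=\kappa\Delta\theta+\varepsilon^2\Phi(\nabla u),\\
(\rho,u,\theta)(0,x)=(\rho_0,u_0,\theta_0)(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u\in\R^3$ and the temperature $\theta>0$. We have set
\[
\mathbb{S}:=\mu(\nabla u+\nabla u^\top)+\lambda(\div u)\operatorname{Id},\qquad
\cL u:=\div\mathbb{S},\qquad \Phi(\nabla u):=\mathbb{S}:\nabla u .
\]
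The constant viscosities satisfy $\mu>0$ and $2\mu+3\lambda\geq0$, so that $\Phi\geq0$. The specific heat $c_v$, the heat conductivity $\kappa$ and the Mach number $\varepsilon$ are positive constants. The rotation has speed $\Omega\in\R$ and axis $b:\R\to\R^3$. As in \cite{FW1,FW2,FZ}, the Coriolis force is the only inertial force retained.

Let $R(s)\in SO(3)$ be the propagator of $\frac{du}{ds}+b(s)\times u=0$, with $R(0)=\operatorname{Id}$. We write $\av{\cdot}$ for the mean value over $s\in\R$ and consider two cases.
\begin{itemize}
\item[(F)] \emph{Fixed axis:} $b\equiv e_3$. Then $\av{R}=e_3\otimes e_3$.
\item[(W)] \emph{Wobbling axis:} $R(s)=\sum_\omega R_\omega e^{i\omega s}$ is a finite sum over real frequencies, and $\av{R}=0$.
\end{itemize}
In both cases $R$ is a trigonometric polynomial, and we put $R_0:=\av R$. The basic example of (W) is
\begin{equation}\label{wobble}
b(s)=e_3+\delta(\cos s,-\sin s,0)^\top,\qquad 0<\delta<1,
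\end{equation}
which is as close to the fixed axis as we please. Indeed, with $J_iu:=e_i\times u$, we have $R(s)=e^{-sJ_3}e^{-\delta sJ_1}$, whose constant term is $(e_3\otimes e_3)(e_1\otimes e_1)=0$. This is the resonant rotating field familiar from magnetic resonance \cite{Ra}.

Our aim is to show that fast rotation by itself produces global solutions for large data, whatever the Mach number. Replacing $(t,u)$ by $(t/\varepsilon,\varepsilon u)$ only multiplies $\mu,\lambda,\kappa,\Omega$ by $\varepsilon$. Since these coefficients are arbitrary, we take $\varepsilon=1$ from now on. We use the unknown
\[
U:=(q,u,\log\theta),\qquad q:=\log\rho,
\]
and call a solution on a time interval $I$ \emph{smooth} if $U\in C^\infty(I;H^\infty(\D))$.

Let us review the related literature. Without rotation, \eqref{NSF} is globally solvable for large data in one dimension \cite{KS} and near a constant state in three dimensions \cite{MN}; see \cite{Da} for the barotropic theory in critical spaces. Large three-dimensional flows can implode. This was proved in \cite{MRRS} for the barotropic system, and the preprint \cite{Imp} treats a heat-conducting gas. Even in two dimensions, the recent large-data theorems for the full system use non-constant coefficients \cite{LS} or a large bulk viscosity \cite{Bulk}.

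For incompressible fluids, fast rotation alone gives global regularity. This goes back to Babin, Mahalov and Nicolaenko \cite{BMN} on the torus, and follows from Strichartz estimates in the whole space \cite{CDGG,IT,KLT}.

For compressible fluids, Feireisl, Gallagher and Novotn\'y \cite{FGN} studied weak solutions with small Mach and Rossby numbers. Fujii and Watanabe constructed large strong solutions of the barotropic system in $\R^3$, first for long times \cite{FW1} and then globally \cite{FW2}, under the condition
\begin{equation}\label{old}
\Omega_0\leq|\Omega|\leq c/\varepsilon .
\end{equation}
Their low Mach number limit is the subject of \cite{LLLY}. Fujii and Zhang \cite{FZ}, whose paper is our starting point, proved global existence under \eqref{old} for the Korteweg system in critical Fourier--Besov spaces. These strong solutions have density $1+O(\varepsilon)$, and are controlled by the dispersion of acoustic and inertial waves. Much less is known when $\varepsilon$ is fixed. Fanelli \cite{Fa} treated planar weak solutions with nearly constant density and a diverging bulk viscosity. For planar inviscid flows, rotation prevents breakdown if there is no pressure \cite{LT}, and prolongs the lifespan logarithmically otherwise \cite{CT}.

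Our main result is the following.

\begin{thm}\label{thm:main}
Assume {\rm(F)} or {\rm(W)}, and let $K>0$. There exist positive constants $\Omega_0$, $c_0$ and $C$, depending only on $K,\mu,\lambda,\kappa,c_v,b$ and $\D$, with the following property. Let $|\Omega|\geq\Omega_0$, and let $U_0\in H^\infty(\D)$ satisfy $\n{U_0}_{H^6}\leq K$. In the case {\rm(F)} only, suppose in addition that
\begin{equation}\label{column}
\n{\partial_3U_0}_{L^2}\leq c_0 .
\end{equation}
Then \eqref{NSF} has a unique global smooth solution, and
\begin{equation}\label{bound}
\sup_{t\geq0}\n{U(t)}_{H^6}^2+\int_0^\infty\n{\nabla(u,\theta)}_{H^6}^2\,dt\leq C .
\end{equation}
In particular, $\rho$ and $\theta$ stay between two positive constants.
\end{thm}

The large density variations persist for times of order $\Omega^2$. To describe their evolution, we put
\begin{equation}\label{AL}
A(s):=\sum_{\omega\neq0}\frac{R_\omega e^{i\omega s}}{i\omega},\qquad
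L(s,\xi):=R(s)^\top\big(\mu|\xi|^2\operatorname{Id}+(\mu+\lambda)\xi\otimes\xi\big)R(s).
\end{equation}
We define $Q(\xi):=\mu|\xi|^4$ in the case (F), and
\begin{equation}\label{Q}
Q(\xi):=\min_{y\in\R^3}\big\langle(A^\top\xi-y)\cdot L(\cdot,\xi)(A^\top\xi-y)\big\rangle
\end{equation}
in the case (W). We shall see that $Q(\xi)\sim|\xi|^4$. We also set $\bar\rho=\bar\theta=1$ if $\D$ is unbounded, and
\[
\bar\rho:=\int\rho_0\,dx,\qquad
\bar\theta:=\frac1{c_v\bar\rho}\int\rho_0\Big(c_v\theta_0+\frac{|u_0|^2}2\Big)dx
\qquad\text{if }\D=\T^3 .
\]

\begin{thm}\label{thm:limit}
Let $U_0\in H^\infty$, with $\int\rho_0u_0\,dx=0$ if $\D=\T^3$. Assume {\rm(W)}, or assume {\rm(F)} and $\partial_3U_0=0$. Then the equation
\begin{equation}\label{slow}
\partial_\tau\varrho+\bar\theta\,Q(D)\log\varrho=0
\end{equation}
has a unique solution with $\varrho(0)=\rho_0$ and $\log\varrho\in L^\infty(0,\infty;H^6)$. The density $\rho_\Omega$ of the solution of \eqref{NSF} satisfies
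\[
\lim_{|\Omega|\to\infty}\ \sup_{\tau\geq0}\n{\rho_\Omega(\Omega^2\tau)-\varrho(\tau)}_{L^\infty}=0 .
\]
\end{thm}

For a fixed axis, we do not know whether \eqref{column} can be dropped. We reduce this question to a system in which $\Omega$ does not appear. The averaged system for $v=R(\Omega t)^\top u$ is
\begin{equation}\label{fast}
\begin{cases}
\partial_t\rho+\div(\rho R_0v)=0,\\
\rho(\partial_tv+R_0v\cdot\nabla v)+R_0^\top\nabla(\rho\theta)=\overline{\cL}v,\\
c_v\rho(\partial_t\theta+R_0v\cdot\nabla\theta)+\rho\theta\div(R_0v)=\kappa\Delta\theta+\overline\Phi(\nabla v),
\end{cases}
\end{equation}
where $\overline{\cL}:=\av{R^\top\cL R}$ and $\overline\Phi(\nabla v):=\av{\Phi(\nabla(Rv))}$. In the case (F), we have $R_0v=v_3e_3$, so that the gas moves only vertically.

\begin{thm}\label{thm:red}
Assume {\rm(F)}, and let $U_0\in H^\infty$ be arbitrary. The following are equivalent.
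\begin{enumerate}
\item[(i)] For all large $|\Omega|$, the solution of \eqref{NSF} is global, and $\n{U(t)}_{W^{2,\infty}}$ is bounded uniformly in $t$ and $\Omega$.
\item[(ii)] The system \eqref{fast} has a solution $V=(q,v,\log\theta)$ with $V(0)=U_0$ in the class $L^\infty_{\rm loc}([0,\infty);H^6)\cap L^\infty(0,\infty;W^{2,\infty})$.
\end{enumerate}
\end{thm}

\begin{rem}
We comment on the scope of Theorem \ref{thm:main}.
\begin{itemize}
\item Condition \eqref{column} holds for data independent of $x_3$. Hence the two-dimensional system on $\R^2$ or $\T^2$, with the usual Coriolis force, is globally regular for arbitrary smooth data once $|\Omega|$ is large.
\item If $U_0$ has period $1/N$ in $x_3$, then $\n{\partial_3U_0}_{L^2}\leq K/(2\pi N)$. Hence all data of size $K$ are covered when $N$ is large. If moreover $u_3$ is odd and the other unknowns are even in $x_3$, we obtain flows in a layer of depth $1/(2N)$ between insulated slip walls.
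\item By mollification and \eqref{bound}, data in $H^6$ give global solutions in $L^\infty(0,\infty;H^6)$. They are unique by Appendix \ref{app}.
\item Condition (W) is an exact resonance condition, and we claim nothing for a general motion of the axis. The constants come from compactness and are not explicit. Unlike \cite{FZ}, we have no capillary term and do not work at critical regularity.
\end{itemize}
\end{rem}

\begin{rem}
Let us explain the proof. The density relaxes only on the time scale $\Omega^2$; equation \eqref{slow} is a nonlinear form of the fourth-order damping found for the linearized problem in \cite{FW2,FZ}. The usual energy method loses the factor $\exp(C\int\n{\nabla u}_{L^\infty}dt)$. As $u$ is of size $1/|\Omega|$ during the relaxation, this factor is of size $e^{C|\Omega|}$.

The key observation is that the Euler flux of an ideal gas is homogeneous of degree one in the conservative variables. As a result, every error term in the second variation of the entropy balance contains \emph{two} dissipated factors. A bound in $W^{2,\infty}$ therefore implies a bound in $H^6$, uniformly in $t$ and $\Omega$. The latter gives compactness on the time scales $1$ and $\Omega^2$, and the two limit equations return the bound in $W^{2,\infty}$.

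The use of a convex entropy follows \cite{Daf,KaSh}, and the filtering of oscillations follows \cite{Sc}. For a fixed axis, the first two terms of \eqref{corr} below form the potential vorticity, which is also used in \cite{Fa}.
\end{rem}

Section \ref{sec:pre} collects some inequalities and the conservative form of the system. Section \ref{sec:lin} treats the linearized system and the limit equations. We prove Theorem \ref{thm:main} in Section \ref{sec:pf}, and the other two theorems in Section \ref{sec:other}. Local solutions are constructed in Appendix \ref{app}.

The letters $c$ and $C$ denote positive constants which may change from line to line and may always depend on $\mu,\lambda,\kappa,c_v,b,\D$. Outside Appendix \ref{app}, they never depend on $\Omega$ or on the length of a time interval. Repeated indices are summed, and $\n\cdot$ is the norm of $L^2(\D)$. We put
\[
|U|_2:=\sum_{|\alpha|\leq2}\big(|\partial^\alpha q|+|\partial^\alpha u|+|\partial^\alpha\log\theta|\big),
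\qquad \n{U}_{W^{2,\infty}}:=\sup_x|U|_2(x).
\]
These quantities do not change when $u$ is multiplied by a rotation matrix.

\section{Preliminaries}\label{sec:pre}

\begin{lemm}\label{lem:ineq}
\begin{enumerate}
\item[(i)] If $|\gamma_1|+\dots+|\gamma_l|\leq k$, then
\[
\Big\|\prod_{i=1}^l\partial^{\gamma_i}f_i\Big\|\leq C\sum_{i=1}^l\n{f_i}_{H^k}\prod_{j\neq i}\n{f_j}_{L^\infty}.
\]
\item[(ii)] For $f\in H^2$, we have $\n{\partial_3f}_{L^6}\leq C\n{\nabla\partial_3f}$.
\item[(iii)] If $\D$ is unbounded, then $\n f_{L^\infty}\leq C\n f_{H^2}^{1/4}\n{\nabla f}_{H^1}^{3/4}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) is Moser's inequality; see \cite[Chapter 13, Section 3]{Ta}. Part (ii) is the Sobolev inequality, combined with the Poincar\'e inequality in $x_3$ when $x_3$ is periodic. For (iii), we split $\n{\widehat f}_{L^1}$ at $|\xi|=r\leq1$. The set $\{|\xi|\leq r\}$ has measure at most $Cr^2$, and the integral of $|\xi|^{-2}(1+|\xi|^2)^{-1}$ over its complement is at most $Cr^{-2/3}$. Hence $\n f_{L^\infty}\leq Cr\n f+Cr^{-1/3}\n{\nabla f}_{H^1}$, and we optimize in $r$.
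\end{proof}

\begin{lemm}\label{lem:Q}
In the case {\rm(W)}, $Q$ is even and $c|\xi|^4\leq Q(\xi)\leq C|\xi|^4$. In the case {\rm(F)}, the right-hand side of \eqref{Q} equals $\mu|\xi|^4$ when $\xi_3=0$.
\end{lemm}

\begin{proof}
Evenness and the upper bound are clear. Since $L\geq\mu|\xi|^2$ and $\av A=0$, Parseval's identity gives, in the case (W),
\[
Q(\xi)\geq\mu|\xi|^2\sum_{\omega\neq0}\frac{|R_\omega^\top\xi|^2}{\omega^2}\geq c|\xi|^2\av{|R^\top\xi|^2}=c|\xi|^4 .
\]
In the case (F) with $\xi_3=0$, we have $A^\top\xi=-R^\top(e_3\times\xi)$. Thus $LA^\top\xi=\mu|\xi|^2A^\top\xi$ has mean zero, and the minimum is attained at $y=0$.
\end{proof}

Next, we introduce the conservative variables, the entropy and the dissipated variables:
\[
W:=\Big(\rho,\rho u,\rho\Big(\frac{|u|^2}2+c_v\theta\Big)\Big),\qquad
\eta:=\rho(\log\rho-c_v\log\theta),\qquad
Y:=\Big(\frac u\theta,-\frac1\theta\Big).
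\]
The system \eqref{NSF} becomes
\begin{equation}\label{cons}
\mathcal N[W]:=\partial_tW+\partial_jF^j(W)+\mathcal C(t)W=\partial_j(0,G^j),
\end{equation}
where
\begin{gather*}
F^j:=u_jW+\rho\theta(0,e_j,u_j),\qquad \mathcal C(t)W:=(0,\Omega b(\Omega t)\times\rho u,0),\\
G^j:=(\mathbb Se_j,(\mathbb Su)_j+\kappa\partial_j\theta)=B^{jl}(Y)\partial_lY,
\end{gather*}
and the $4\times4$ matrices $B^{jl}$ are smooth in $Y$. We regard $\eta$, $Y$ and $F^j$ as functions of $W$, and denote their derivatives by primes. We use the following facts, which are checked by direct computation.

\begin{itemize}
\item[(a)] The last four components of $\eta'(W)$ are $Y$. The Hessian $\eta''$ is positive definite; it is the form $(d\rho)^2/\rho+\rho|du|^2/\theta+c_v\rho(d\theta)^2/\theta^2$.
\item[(b)] We have $W=\rho\,w(Y)$ and $F^j=\rho f^j(Y)$ with smooth $w$ and $f^j$. Thus $F^j$ and $Y$ are homogeneous in $W$ of degrees one and zero. The first component of $F^j$ is linear in $W$.
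\item[(c)] Every smooth field $W$ with $\rho,\theta>0$, whether it is a solution or not, satisfies
\begin{gather}
\partial_t\eta(W)+\div(\eta(W)u)=\eta'(W)\cdot\mathcal N[W],\label{ent}\\
\partial_jY\cdot B^{jl}(Y)\partial_lY=\frac{\Phi(\nabla u)}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}.\label{prod}
\end{gather}
\end{itemize}
We also recall that
\begin{equation}\label{korn}
\int\Phi(\nabla u)\,dx=\mu\n{\nabla u}^2+(\mu+\lambda)\n{\div u}^2\geq\mu\n{\nabla u}^2 .
\end{equation}

\section{Linear analysis and the limit equations}\label{sec:lin}

We begin with the system \eqref{cons} linearized around an arbitrary solution $W$:
\begin{equation}\label{lin}
\partial_tX+\partial_j\big((F^j)'(W)X\big)+\mathcal C(t)X=\partial_j\big(0,B^{jl}(Y)\partial_lZ+h^j\big),\qquad Z:=Y'(W)X .
\end{equation}

\begin{lemm}\label{lem:lin}
Let $U$ be a smooth solution of \eqref{NSF} on $[0,T]$ with $\n{U(t)}_{W^{2,\infty}}\leq M$, and let $X,h^j\in C^1([0,T];H^\infty)$ satisfy \eqref{lin}. Then, with constants depending on $M$,
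\begin{equation}\label{key}
\frac d{dt}\int\eta''(X,X)\,dx+c\n{\nabla Z}^2
\leq C\n h^2+C\int\big(|\nabla Y|+|\nabla^2Y|\big)|X||Z|\,dx .
\end{equation}
\end{lemm}

\begin{proof}
We apply \eqref{ent} to $W+rX$ and differentiate twice at $r=0$. Up to the divergence of a quadratic form in $X$, this gives
\[
\partial_t\big(\eta''(X,X)\big)=\eta'''(X,X,\mathcal N[W])+2\eta''(X,\mathcal N'[W]X)+\eta'\cdot\partial_j\big((F^j)''(X,X)\big).
\]
Here $\mathcal N'[W]X$ is the left-hand side of \eqref{lin}. The first components of $\mathcal N[W]$, $\mathcal N'[W]X$ and $(F^j)''$ vanish. Hence, by (a) and integration by parts,
\begin{equation}\label{second}
\begin{split}
&\frac d{dt}\int\eta''(X,X)\,dx+2\int\partial_jZ\cdot\big(B^{jl}\partial_lZ+h^j\big)\,dx\\
&\qquad=\int Y''(X,X)\cdot\partial_jG^j\,dx-\int(0,\partial_jY)\cdot(F^j)''(X,X)\,dx .
\end{split}
\end{equation}
The Coriolis force does not appear in this identity.

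Let $\sigma$ be the first component of $X$. By (b), we have $X=(\sigma/\rho)W+\rho\,w'(Y)Z$, and the homogeneity gives $Y''(W,W)=0$ and $(F^j)''(W,W)=0$. Therefore
\[
|Y''(X,X)|+|(F^j)''(X,X)|\leq C|X||Z| .
\]
Since $|\partial_jG^j|\leq C(|\nabla Y|+|\nabla^2Y|)$, the right-hand side of \eqref{second} is bounded by the last term of \eqref{key}.

For the dissipation, we write $Z=\Lambda(\tilde u,\tilde\theta)$, where $\Lambda$ is the invertible Jacobian matrix of $(u,\theta)\mapsto Y$. Then $\partial_jZ=\Lambda\partial_j(\tilde u,\tilde\theta)+O(|\nabla Y||Z|)$. The identity \eqref{prod} is algebraic in $\nabla(u,\theta)$, so we may substitute $\nabla(\tilde u,\tilde\theta)$ for this gradient. Using $\Phi\geq0$, \eqref{korn} and Young's inequality, we get
\[
\int\partial_jZ\cdot B^{jl}\partial_lZ\,dx\geq c\n{\nabla Z}^2-C\int|\nabla Y|^2|Z|^2\,dx .
\]
As $|\nabla Y|\leq C$ and $|Z|\leq C|X|$, the estimate \eqref{key} follows.
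\end{proof}

In the case (W), and in the case (F) for solutions independent of $x_3$, the terms of \eqref{fast} containing $R_0$ vanish. What remains is
\begin{equation}\label{frozen}
\partial_t\rho=0,\qquad \rho\,\partial_tv=\overline\cL v,\qquad c_v\rho\,\partial_t\theta=\kappa\Delta\theta+\overline\Phi(\nabla v).
\end{equation}

\begin{lemm}\label{lem:frozen}
Let $V=(q,v,\log\theta)\in L^\infty(I;H^6)$ solve \eqref{frozen}.
\begin{enumerate}
\item[(i)] If $I=[0,T]$ and $\n{V(0)}_{H^6}\leq K$, then $\n{V(t)}_{W^{2,\infty}}\leq C(K)$ on $I$.
\item[(ii)] If $I=(-\infty,0]$, then $\nabla v=0$ and $\nabla\theta=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The symbol of $-\overline\cL$ is the symmetric matrix $\av L\geq\mu|\xi|^2$. Hence $\cA_1:=-\rho^{-1}\overline\cL$ and $\cA_2:=-\kappa(c_v\rho)^{-1}\Delta$ are nonnegative self-adjoint operators in $L^2(\rho\,dx)$, and $\n{\cA_i^{1/2}f}\sim\n{\nabla f}$.

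(i) Elliptic regularity for $\overline\cL$ and $\Delta$ gives, with constants depending on $K$,
\[
\n f_{H^4}\sim\sum_{j=0}^4\n{\cA_i^{j/2}f},\qquad
\n{\nabla f}_{H^4}\leq C\sum_{j=0}^4\n{\cA_i^{(j+1)/2}f}.
\]
Since $v(t)=e^{-t\cA_1}v(0)$, the spectral theorem yields
\[
\sup_I\n v_{H^4}^2+\int_I\n{\nabla v}_{H^4}^2\,dt\leq C(K).
\]
Thus $\overline\Phi(\nabla v)$ is bounded in $L^1(I;H^4)$, and Duhamel's formula gives $\n{\theta-1}_{H^4}\leq C(K)$. As $\overline\Phi\geq0$, the maximum principle gives $\theta\geq\inf\theta(0)$. We conclude by $H^4\subset W^{2,\infty}$.

(ii) The function $\n{\cA_1^{1/2}v(t)}^2_{L^2(\rho dx)}$ is nonincreasing. It is also integrable over $(-\infty,0)$, because it equals $-\frac12\frac d{dt}\n v^2_{L^2(\rho dx)}$. Hence it vanishes. Then $\overline\Phi(\nabla v)=0$, and the same argument applies to $\theta-1$.
\end{proof}

\begin{lemm}\label{lem:slow}
Let $\bar\theta>0$, and let $\varrho=e^q$ solve \eqref{slow} with $q\in L^\infty(I;H^6)$.
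\begin{enumerate}
\item[(i)] If $I=[0,S]$ and $\n{q(0)}_{H^4}\leq K$, then $\n{q(\tau)}_{H^4}\leq C(K)$ on $I$. Moreover, $q$ is uniquely determined by $q(0)$.
\item[(ii)] If $I=(-\infty,0]$, then $\nabla q=0$.
\item[(iii)] If $I=[0,\infty)$, then $\n{\nabla q(\tau)}_{H^1}\to0$ as $\tau\to\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Rescaling time, we take $\bar\theta=1$. We write $Q=Q(D)$ and put $f:=\partial_\tau q=-e^{-q}Qq$. Then $f\in L^\infty(I;H^2)$, and $\varrho(\partial_\tau f+f^2)=-Qf$ in $H^{-2}$. This regularity justifies the identities
\begin{align}
\frac d{d\tau}\int(\varrho\log\varrho-\varrho+1)\,dx&=-\n{Q^{1/2}q}^2,\label{s1}\\
\frac d{d\tau}\n{Q^{1/2}q}^2&=-2\mathcal E,\qquad \mathcal E:=\int\varrho f^2\,dx,\label{s2}\\
\frac{d\mathcal E}{d\tau}+2\n{Q^{1/2}f}^2&=-\int\varrho f^3\,dx.\label{s3}
\end{align}
By Lemma \ref{lem:Q}, we have $\n{Q^{1/2}q}\sim\n{\nabla^2q}$. By \eqref{s1} and \eqref{s2}, $\n{Q^{1/2}q}^2$ is integrable and nonincreasing on $I$. This proves (ii) and (iii).

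We turn to (i). From \eqref{s2} we have $\n{\nabla^2q}\leq C(K)$, and we claim that $\n q_{H^2}\leq C(K)$. On $\T^3$, the oscillation of $q$ is at most $C\n{\nabla^2q}$ and $\int e^qdx$ is conserved, which gives the claim. On an unbounded domain, we use \eqref{s1} and $\varrho\log\varrho-\varrho+1\geq c\min\{q^2,1\}$. Together with Lemma \ref{lem:ineq} (iii) and $\n{\nabla q}^2\leq C\n q\n{\nabla^2q}$, they give
\[
\n q\leq C(K)(1+\n q_{L^\infty})\leq C(K)(1+\n q)^{5/8},
\]
and the claim follows again.

In particular, $\varrho$ is bounded above and below in terms of $K$. We insert $\n f_{L^3}^3\leq C\n f^{9/4}\n f_{H^2}^{3/4}$ into \eqref{s3} and use Young's inequality to get
\[
\frac{d\mathcal E}{d\tau}\leq C(K)(\mathcal E^{3/2}+\mathcal E^{9/5})\leq C(K)\,\mathcal E(1+\mathcal E).
\]
We have $\mathcal E(0)\leq C(K)$, and $\int_I\mathcal E\,d\tau\leq C(K)$ by \eqref{s2}. Gronwall's lemma bounds $\mathcal E$, hence $\n{Qq}$, hence $\n q_{H^4}$.

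Finally, the difference $g=q_1-q_2$ of two solutions satisfies
\[
e^{q_1}\partial_\tau g+Qg=-(e^{q_1}-e^{q_2})\partial_\tau q_2 .
\]
Since $\partial_\tau q_1$ and $\partial_\tau q_2$ are bounded, we obtain $\frac d{d\tau}\int e^{q_1}g^2dx\leq C\n g^2$, which proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

The proof has four steps. We record the local theory, establish the uniform estimates, pass to the limit on two time scales, and close the estimates by contradiction.

\medskip
\noindent\textbf{First step: Local well-posedness.}

\begin{prop}\label{prop:loc}
For every $\Omega\in\R$ and $U_0\in H^\infty$, the system \eqref{NSF} has a smooth solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\n{U(t)}_{H^4}$ is unbounded. Solutions of \eqref{NSF}, and solutions of \eqref{fast}, are unique in $L^\infty(0,T;H^6)$.
\end{prop}

This is classical, and we recall the proof in Appendix \ref{app}.

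\medskip
\noindent\textbf{Second step: A priori estimates.}

\begin{lemm}\label{lem:apriori}
Let $U$ be a smooth solution on $[0,T]$ with $\n{U_0}_{H^6}\leq K$ and $\n{U(t)}_{W^{2,\infty}}\leq M$. Then there is $C=C(K,M)$, independent of $T$ and $\Omega$, such that
\begin{gather}
\sup_{[0,T]}\n U_{H^6}^2+\int_0^T\n{\nabla(u,\theta)}_{H^6}^2\,dt\leq C,\label{ap1}\\
\sup_{[0,T]}\n{\partial_3U}\leq C\n{\partial_3U_0}.\label{ap2}
\end{gather}
\end{lemm}

\begin{proof}
Let $W_*:=(1,0,c_v)$. We prove by induction on $k=0,\dots,6$ that
\begin{equation}\label{ind}
\sup_{[0,T]}\n{W-W_*}_{H^k}^2+\int_0^T\n{\nabla Y}_{H^k}^2\,dt\leq C .
\end{equation}
The case $k=6$ implies \eqref{ap1} by the chain rule and Lemma \ref{lem:ineq} (i). The case $k=0$ follows from \eqref{korn} and the entropy balance
\begin{multline*}
\frac d{dt}\int\Big(\rho\log\rho-\rho+1+\frac{\rho|u|^2}2+c_v\rho(\theta-1-\log\theta)\Big)dx\\
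+\int\Big(\frac{\Phi(\nabla u)}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big)dx=0 .
\end{multline*}

Let $k\geq1$. We denote by $\cR_j$ any finite sum of terms
\[
g(\rho,Y)\,\partial^{\beta_1}\phi_1\cdots\partial^{\beta_l}\phi_l,\qquad l\geq2,\quad|\beta_i|\geq1,\quad\sum_i|\beta_i|=j,
\]
where $g$ is smooth, each $\phi_i$ is a component of $(\rho,Y)$, and \emph{$\phi_1$ is a component of $Y$}. Thus $\cR_1=0$ and $\nabla\cR_j=\cR_{j+1}$. We claim that
\begin{equation}\label{rem}
\n{\cR_k}+\n{\cR_{k+1}}\leq Cd_k,\qquad d_k:=\n{\nabla Y}_{H^{k-1}}\big(1+\n{\nabla W}_{H^{k-1}}\big).
\end{equation}
Every factor has order at most $k$. If $k\leq2$, we estimate the first factor in $L^2$ and the others in $L^\infty$. If $k\geq3$, we apply Lemma \ref{lem:ineq} (i) to the functions $\nabla\phi_i$, which carry at most $k-1$ further derivatives in total. This gives the bound
\[
C\n{\nabla Y}_{H^{k-1}}+C\n{\nabla Y}_{L^\infty}\n{\nabla\rho}_{H^{k-1}},
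\]
and \eqref{rem} follows from $H^2\subset L^\infty$.

Now let $|\alpha|=k$, $X:=\partial^\alpha W$ and $Z:=Y'(W)X$. By (b) and the Leibniz rule,
\[
X=(\partial^\alpha\rho)w+\rho\,w'\partial^\alpha Y+\cR_k,\qquad
\partial^\alpha F^j=(\partial^\alpha\rho)f^j+\rho\,(f^j)'\partial^\alpha Y+\cR_k .
\]
Applying $Y'(W)$ and $(F^j)'(W)$ to the first identity, we find
\begin{equation}\label{good}
Z=\partial^\alpha Y+\cR_k,\qquad \partial^\alpha F^j-(F^j)'(W)X=\cR_k .
\end{equation}
The first component of the last expression vanishes, by (b). Moreover, $\partial^\alpha G^j=B^{jl}\partial_lZ+\cR_{k+1}$. Applying $\partial^\alpha$ to \eqref{cons}, we therefore see that $X$ solves \eqref{lin} with $h=\cR_k+\cR_{k+1}$.

Consider the last integral in \eqref{key}. If $k\leq2$, then $|X|\leq C$, and the integral is at most $C\n{\nabla Y}_{H^1}\n Z$. If $k\geq3$, H\"older's inequality with the exponents $3,2,6$ bounds it by $C\n{\nabla Y}_{H^2}\n X\n Z_{H^1}$. By \eqref{rem} and \eqref{good}, in both cases it is at most
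\[
Cd_k\big(d_k+\n{\nabla^{k+1}Y}\big).
\]
We also have $\n{\nabla\partial^\alpha Y}\leq\n{\nabla Z}+Cd_k$. Put
\[
E_k:=\sum_{|\alpha|=k}\int\eta''(\partial^\alpha W,\partial^\alpha W)\,dx\sim\n{\nabla^kW}^2 .
\]
We sum \eqref{key} over $\alpha$, and use Young's inequality and \eqref{ind} for $k-1$, to arrive at
\[
\frac{dE_k}{dt}+c\n{\nabla^{k+1}Y}^2\leq Cd_k^2\leq C\n{\nabla Y}_{H^{k-1}}^2(1+E_k).
\]
The time integral of $\n{\nabla Y}_{H^{k-1}}^2$ is bounded by the induction hypothesis. Gronwall's lemma gives \eqref{ind} for $k$.

For \eqref{ap2}, we take $X=\partial_3W$. Then $Z=\partial_3Y$ and $|h|\leq C|\nabla Y||Z|$. By Lemma \ref{lem:ineq} (ii), the whole right-hand side of \eqref{key} is at most $C\n{\nabla Y}_{H^2}\n X\n{\nabla Z}$. Thus
\[
\frac d{dt}\int\eta''(X,X)\,dx\leq C\n{\nabla Y}_{H^2}^2\int\eta''(X,X)\,dx,
\]
and \eqref{ap2} follows from \eqref{ind}.
\end{proof}

\noindent\textbf{Third step: Fast rotation limits.}
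In this step, $U_n$ is a smooth solution on $[0,T_n]$ with rotation speed $\Omega_n$, and
\begin{equation}\label{seq}
|\Omega_n|\to\infty,\qquad\n{U_n(0)}_{H^6}\leq K,\qquad\sup_{[0,T_n]}\n{U_n}_{W^{2,\infty}}\leq M .
\end{equation}
Hence \eqref{ap1} and \eqref{ap2} hold uniformly in $n$. We pass to subsequences freely, and assume that
\[
T_n\to T\in[0,\infty],\qquad T_n/\Omega_n^2\to S\in[0,\infty].
\]
We also assume that $U_n(0)$ converges weakly in $H^6$, and that the constants $\bar\rho_n,\bar\theta_n$ of these data converge to $\bar\rho,\bar\theta$. The latter lie in a compact subset of $(0,\infty)$ determined by $K$.

We look backwards from the time $T_n$. We say that functions on $(-\infty,0]\times\D$ \emph{converge locally} if they converge uniformly on compact sets together with their space derivatives of order at most two. We put $v_n:=R(\Omega_nt)^\top u_n$.

\begin{lemm}\label{lem:fastlim}
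The functions $(q_n,v_n,\log\theta_n)((T_n+t)_+)$, $t\leq0$, converge locally to some $V\in L^\infty(-\infty,0;H^6)$, which solves \eqref{fast} on $(-T,0)$. If $T<\infty$, then $V(-T)$ is the weak limit of $U_n(0)$.
\end{lemm}

\begin{proof}
Omitting the index $n$, and writing $R=R(\Omega t)$ and $p=\rho\theta$, we have
\begin{equation}\label{filt}
\begin{cases}
\partial_t\rho+\div(\rho Rv)=0,\\
\rho(\partial_tv+Rv\cdot\nabla v)+R^\top\nabla p=R^\top\cL Rv,\\
c_v\rho(\partial_t\theta+Rv\cdot\nabla\theta)+p\div(Rv)=\kappa\Delta\theta+\Phi(\nabla(Rv)).
\end{cases}
\end{equation}
By \eqref{ap1}, the time derivatives are bounded in $H^4$, and the Arzel\`a--Ascoli theorem gives the local convergence. When \eqref{filt} is solved for the time derivatives, each term is a trigonometric polynomial in $\Omega_n(T_n+t)$ multiplied by a function that converges uniformly on compact sets. Such a polynomial converges weakly-$*$ to its mean value. This gives \eqref{fast}.
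\end{proof}

\begin{lemm}\label{lem:slowlim}
Suppose that $\int\rho_nu_n\,dx=0$ if $\D=\T^3$. In the case {\rm(F)}, suppose that $\D\neq\R^3$ and $\n{\partial_3U_n(0)}\to0$. Then $q_n((T_n+\Omega_n^2\tau)_+)$, $\tau\leq0$, converges locally to some $q\in L^\infty(-\infty,0;H^6)$, and $e^q$ solves \eqref{slow} on $(-S,0)$. If $S<\infty$, then $q(-S)$ is the weak limit of $q_n(0)$.
\end{lemm}

\begin{proof}
We again omit $n$, and evaluate $R$ and $A$ at $\Omega t$. Note that $\partial_\tau=\Omega^2\partial_t$ and $A'=R-R_0$. By \eqref{ap1},
\begin{equation}\label{diss}
\Omega\nabla(u,\theta)\quad\text{is bounded in }L^2(d\tau;H^6).
\end{equation}
Furthermore,
\[
\n{(u,\theta-\bar\theta_n)}_{L^\infty}\leq C\n{\nabla(u,\theta)}_{H^1}^{3/4}.
\]
On an unbounded domain, this is Lemma \ref{lem:ineq} (iii). On $\T^3$, it follows from the Poincar\'e inequality, because $\int\rho u\,dx=0$ and, by conservation of energy, $c_v\int\rho(\bar\theta_n-\theta)\,dx=\frac12\int\rho|u|^2dx$. Hence
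\[
\int\n{(u,\theta-\bar\theta_n)}_{L^\infty}^2\,d\tau=O(|\Omega|^{-3/2})
\]
on bounded intervals of $\tau$. The equations for $\rho$ and $\theta$ give
\[
\n{\partial_tp}_{L^\infty}\leq C\n u_{L^\infty}+C\n{\nabla(u,\theta)}_{H^3}.
\]
Therefore
\begin{equation}\label{small}
\Omega\rho u\otimes u\to0,\qquad\partial_tp\to0\qquad\text{in }L^1_{\rm loc}(d\tau;L^\infty).
\end{equation}

\emph{Compactness.} Let $\Pi$ be the identity in the case (W), and the average over $x_3$ in the case (F). In both cases $\Pi\div(R_0\,\cdot)=0$ and $\Pi R_0^\top\nabla=0$. With $\Gamma:=\cL u-\div(\rho u\otimes u)$, the momentum equation reads
\begin{equation}\label{mom}
\partial_t(\rho v)=R^\top(\Gamma-\nabla p).
\end{equation}
We correct the density by setting
\begin{equation}\label{corr}
\widetilde\rho:=\Pi\Big(\rho+\frac1\Omega\div(A\rho v)+\frac1{2\Omega^2}AA^\top:\nabla^2p\Big).
\end{equation}
We differentiate this in time, and use \eqref{mom} together with
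\[
\Pi\partial_t\rho=-\Pi\div(A'\rho v),\qquad
\Pi\div(AR^\top\nabla p)=\tfrac12(AA^\top)':\nabla^2\Pi p .
\]
The singular terms cancel, and we obtain
\begin{equation}\label{pv}
\partial_\tau\widetilde\rho=\Pi\Big(\div(AR^\top\Omega\Gamma)+\frac12AA^\top:\nabla^2\partial_tp\Big).
\end{equation}

Let $\varphi\in C_c^\infty(\D)$. By \eqref{diss} and \eqref{small}, the $\tau$-derivative of $\int\widetilde\rho\varphi\,dx$ is the sum of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1_{\rm loc}$. Also $\sup_t\n{\rho-\widetilde\rho}\to0$, where we use \eqref{ap2} in the case (F). Thus $\int\rho\varphi\,dx$ converges uniformly on bounded intervals of $\tau$, along a subsequence. A diagonal argument and the bound in $H^6$ give the local convergence of the logarithm of the density to a limit $q$. In the case (F), $q$ is independent of $x_3$.

\emph{Identification of the limit.} All limits below are taken in the sense of distributions on $(-S,0)\times\D$. We first determine the oscillating part of $\Omega v$. By \eqref{filt}, \eqref{diss} and the convergence of $\rho$ and $\theta$,
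\[
\partial_tv+\bar\theta R^\top\nabla q\to0\qquad\text{strongly in }L^2_{\rm loc}(d\tau\,dx).
\]
We multiply this by $e^{i\omega\Omega t}$ with $\omega\neq0$, and use
\[
e^{i\omega\Omega t}\partial_tv=\Omega^{-2}\partial_\tau(e^{i\omega\Omega t}v)-i\omega\Omega e^{i\omega\Omega t}v .
\]
It follows that
\begin{equation}\label{osc}
e^{i\omega\Omega t}\Omega v\to\frac{\bar\theta}{i\omega}R_{-\omega}^\top\nabla q=-\bar\theta\av{e^{i\omega s}A^\top}\nabla q .
\end{equation}
For the frequency $\omega=0$, \eqref{diss} shows that $\Omega\nabla\Pi v$ has a weak limit in $L^2(d\tau\,dx)$. This limit is curl-free, and we write it as $\nabla z$; only derivatives of $z$ are used below. To determine it, we rewrite \eqref{mom} as
\begin{equation}\label{solv}
\Pi R^\top\Omega\Gamma=\Omega^{-2}\partial_\tau\Pi\big(\Omega\rho v+A^\top\nabla p\big)-\Pi A^\top\nabla\partial_tp\to0 .
\end{equation}

By \eqref{small}, $R^\top\Omega\Gamma$ may be replaced by $-L(\Omega t,D)\Omega v$ in \eqref{pv} and \eqref{solv}. We expand $L$ and $AL$ into their finitely many frequencies and apply \eqref{osc}. The result is
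\begin{equation}\label{two}
\big\langle L(D)(z-\bar\theta A^\top\nabla q)\big\rangle=0,\qquad
\partial_\tau e^q=-\div\big\langle AL(D)(z-\bar\theta A^\top\nabla q)\big\rangle .
\end{equation}
For $\xi\neq0$, let $a:=A^\top\xi$ and $y:=\av L^{-1}\av{La}$, which is the minimizer in \eqref{Q}. The first equation of \eqref{two} gives $\widehat z=i\bar\theta\,\widehat q\,y$. Since $\av{L(a-y)}=0$, the second one becomes
\[
\widehat{\partial_\tau e^q}=-\bar\theta\av{a\cdot L(a-y)}\widehat q=-\bar\theta\av{(a-y)\cdot L(a-y)}\widehat q .
\]
By Lemma \ref{lem:Q}, this is \eqref{slow} in both cases.
\end{proof}

\noindent\textbf{Fourth step: Global existence.}
On $\T^3$, we may assume that the total momentum vanishes, after enlarging $K$. Indeed, the mean velocity $\bar u(t):=\bar\rho^{-1}\int\rho u\,dx$ equals $R(\Omega t)\bar u(0)$, and $(\rho,u-\bar u,\theta)(t,x+\int_0^t\bar u)$ is again a solution.

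Let $M_0=M_0(K)$ be larger than the constant of Lemma \ref{lem:frozen} (i) and than $\n{U_0}_{W^{2,\infty}}$ for all admissible data. We also take it so large that
\begin{equation}\label{M0}
\n{(q,0,\log\bar\theta)}_{W^{2,\infty}}\leq M_0
\end{equation}
whenever $q$ obeys the bound of Lemma \ref{lem:slow} (i) or $q\equiv\log\bar\rho$, and $\bar\rho,\bar\theta$ lie in the compact set determined by $K$. We put $M:=M_0+1$. It is essential that $M$ is fixed without reference to the constant of Lemma \ref{lem:apriori}.

We claim that $\n{U(t)}_{W^{2,\infty}}<M$ on $[0,T_{\max})$ if $\Omega_0$ is large and $c_0$ is small. Suppose that this is false. Then there is a sequence satisfying \eqref{seq}, with $\n{\partial_3U_n(0)}\to0$ in the case (F), such that $\n{U_n(T_n)}_{W^{2,\infty}}=M$. Translating in $x$, we may assume that $|U_n(T_n)|_2(0)\geq M-\frac12$. The limit $V$ of Lemma \ref{lem:fastlim} then satisfies
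\begin{equation}\label{contra}
\n{V(0)}_{W^{2,\infty}}\geq M_0+\tfrac12 .
\end{equation}
In the case (F), \eqref{ap2} shows that $V$ is independent of $x_3$. If $\D=\R^3$, this forces $V=0$, contrary to \eqref{contra}. In all the remaining cases, $V$ solves \eqref{frozen} and Lemma \ref{lem:slowlim} is applicable.

If $T<\infty$, then $\n{V(-T)}_{H^6}\leq K$, and Lemma \ref{lem:frozen} (i) contradicts \eqref{contra}.

If $T=\infty$, then Lemma \ref{lem:frozen} (ii) shows that $v$ and $\theta$ are constant in space. Their values are $0$ and $\bar\theta$. This follows from $V\in L^2$ on an unbounded domain, and from the conservation laws on $\T^3$. The first component of $V(0)$ is the limit of $q_n(T_n)$. Hence
\[
V(0)=(q(0),0,\log\bar\theta),
\]
where $q$ is the limit in Lemma \ref{lem:slowlim}. If $S<\infty$, then $\n{q(-S)}_{H^6}\leq K$, and $q(0)$ obeys the bound of Lemma \ref{lem:slow} (i). If $S=\infty$, then $q(0)$ is constant by Lemma \ref{lem:slow} (ii), and so it equals $\log\bar\rho$. In either case, \eqref{M0} contradicts \eqref{contra}.

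This proves the claim. Lemma \ref{lem:apriori} now gives \eqref{bound} on $[0,T_{\max})$, and Proposition \ref{prop:loc} gives $T_{\max}=\infty$. \qed

\section{Proofs of Theorems \ref{thm:limit} and \ref{thm:red}}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
In the case (F) with $\D=\R^3$, we have $U_0=0$ and there is nothing to prove. Otherwise, we apply Lemma \ref{lem:slowlim} to the global solutions with $T_n=S\Omega_n^2$. For each $S$, this gives a solution of \eqref{slow} on $[0,S]$ whose logarithm is bounded in $H^6$ independently of $S$. By Lemma \ref{lem:slow} (i), these solutions form a unique global solution $\varrho$. By Lemma \ref{lem:slow} (iii), we have $\varrho(\tau)\to\bar\rho$ uniformly as $\tau\to\infty$; here we use Lemma \ref{lem:ineq} (iii) or the conservation of mass.

It suffices to show that, for any $|\Omega_n|\to\infty$, $\tau_n\geq0$ and $x_n\in\D$,
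\[
\rho_{\Omega_n}(\Omega_n^2\tau_n,x_n)-\varrho(\tau_n,x_n)\to0
\]
along a subsequence. We translate the solutions by $x_n$, and apply Lemma \ref{lem:slowlim} with $T_n=\Omega_n^2\tau_n$. If $\tau_n\to\infty$, both terms tend to $\bar\rho$, the first one by Lemma \ref{lem:slow} (ii). If $\tau_n\to S<\infty$ and $x_n\to x_*$, both tend to $\varrho(S,x_*)$ by uniqueness. If $\tau_n\to S<\infty$ and $|x_n|\to\infty$, the translated data tend weakly to zero, so the first term tends to $1$ by uniqueness. The second does too, because $\log\varrho$ is continuous in $\tau$ with values in $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
If (i) holds, we apply Lemma \ref{lem:fastlim} with $T_n=T$ for each $T$. The uniqueness in Proposition \ref{prop:loc} then gives (ii).

Assume (ii), and put $M:=1+\sup_t\n{V(t)}_{W^{2,\infty}}$. Fix $T>0$. We first show that, for large $|\Omega|$, the solution exists on $[0,T]$ and satisfies $\n U_{W^{2,\infty}}<M$ there. Otherwise, by Proposition \ref{prop:loc} and Lemma \ref{lem:apriori}, we obtain a sequence as in \eqref{seq} with $T_n\leq T$ and $|U_n(T_n)|_2(x_n)\geq M-\frac12$. We translate by $x_n$ and apply Lemma \ref{lem:fastlim}. By uniqueness, the limit is a translate of $V$ if $x_n$ converges, and is zero if $|x_n|\to\infty$. Both contradict the choice of $M$.

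Lemma \ref{lem:apriori} therefore applies on $[0,T]$. In particular, $\n{U(t)}_{H^6}\leq K'$ with $K'$ independent of $T$ and $\Omega$. The third component of the momentum equation contains no Coriolis term, and reads
\[
\theta\,\partial_3q=-\partial_tu_3-u\cdot\nabla u_3-\partial_3\theta+\rho^{-1}(\cL u)_3 .
\]
We multiply it by $\partial_3q$ and integrate. Since $\int u_3\partial_3\partial_tq\,dx=-\int\partial_3u_3\,\partial_tq\,dx$ and $\n{\partial_tq}\leq C$, we get
\[
\int\theta|\partial_3q|^2dx+\frac d{dt}\int u_3\,\partial_3q\,dx\leq C\n{\nabla(u,\theta)}_{H^1}.
\]
With \eqref{ap1}, this yields
\[
\int_0^T\n{\partial_3U}^2dt\leq C(1+\sqrt T),
\]
where $C$ is independent of $T$ and $\Omega$. We choose $T$ so large that $C(1+\sqrt T)\leq c_0^2T$, where $c_0$ is the constant of Theorem \ref{thm:main} for $K'$. Then $\n{\partial_3U(t_0)}\leq c_0$ for some $t_0\in[0,T]$. The system is autonomous in the case (F), so Theorem \ref{thm:main} applied from the time $t_0$ gives (i).
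\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:loc}}\label{app}

Put $\psi:=(u,\log\theta)$ and $\mathcal P:=\operatorname{diag}(\cL,\frac\kappa{c_v}\Delta)$. The system takes the form
\begin{equation}\label{form}
\partial_tq+u\cdot\nabla q=-\div u,\qquad\partial_t\psi-e^{-q}\mathcal P\psi=g(t,U,\nabla U).
\end{equation}
Here $g$ is smooth, it is a trigonometric polynomial in $t$, and $g(t,0,0)=0$. Starting from $U^0=0$, we solve the linear problems
\[
\partial_t\psi^{n+1}-e^{-q^n}\mathcal P\psi^{n+1}=g(t,U^n,\nabla U^n),\qquad
\partial_tq^{n+1}+u^n\cdot\nabla q^{n+1}=-\div u^{n+1}
\]
with $U^{n+1}(0)=U_0$. Let $K_0:=\n{U_0}_{H^4}+1$ and $k\geq4$. As long as $\n{U^n}_{H^4}\leq K_0$, Lemma \ref{lem:ineq} (i) gives $\n g_{H^{k-1}}\leq C\n{U^n}_{H^k}$ and bounds the commutators. Absorbing the terms that contain $\n{\nabla\psi^{n+1}}_{H^k}$ into the dissipation, we obtain
\[
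\frac d{dt}\n{U^{n+1}}_{H^k}^2\leq C\n{U^{n+1}}_{H^k}^2+C\big(1+\n{U^{n+1}}_{H^4}^2\big)\n{U^n}_{H^k}^2
\]
with $C=C(k,K_0,\Omega)$. For $k=4$, this yields a time $T_0=T_0(K_0,\Omega)>0$ such that $\n{U^n}_{H^4}\leq K_0$ on $[0,T_0]$ for all $n$. For $k>4$, the inequality is then linear, and it bounds the sequence in $H^k$ on the same interval.

The difference of two consecutive source terms is bounded in $H^{-1}$ by $C\n{U^n-U^{n-1}}$. Hence
\[
\frac d{dt}\n{U^{n+1}-U^n}^2\leq C\n{U^{n+1}-U^n}^2+C\n{U^n-U^{n-1}}^2 .
\]
The sequence thus converges in $C([0,T_0];L^2)$, and by interpolation in every $C([0,T_0];H^k)$. The limit is a smooth solution. Since $T_0$ does not depend on the initial time, the continuation criterion follows.

The same $L^2$ estimate, applied to the difference of two solutions, gives uniqueness. It also applies to \eqref{fast}, which has the form \eqref{form} with $R_0v$ as the transport velocity and $\overline\cL$ in place of $\cL$. \qed

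\end{document}
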